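\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,mathrsfs,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cn}[2]{\Vert#1\Vert_{H^{#2}_A}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\title[Local well-posedness of the YMHS flow]{A short proof of local well-posedness for the Yang-Mills-Higgs-Schr\"odinger flow}
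\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Chen and Song that the Yang-Mills-Higgs-Schr\"odinger (YMHS) flow on a compact Riemann surface, with compact K\"ahler fiber, is locally well-posed. Existence is obtained by approximating the flow with ordinary differential equations on a Hilbert manifold. Uniqueness follows, under weaker hypotheses than before, from a Gronwall inequality for the $L^2$ distance between two solutions. The proof uses no gauge fixing, no parabolic theory and no Jacobi fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The YMHS flow}

Let $(\Si,g,j)$ be a closed Riemann surface, $G$ a compact connected Lie group with Lie algebra $\g$, and $\cP\to\Si$ a principal $G$-bundle. Let $(M,h,J)$ be a compact K\"ahler manifold on which $G$ acts by holomorphic isometries with an equivariant moment map $\mu:M\to\g$, and fix a central element $c\in\g$. For a connection $A$ on $\cP$ and a section $\phi$ of $\F=\cP\times_GM$, the Yang-Mills-Higgs energy is
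\[
\frac12\int_\Si\bigl(|D_A\phi|^2+|F_A|^2+|\mu(\phi)-c|^2\bigr)\,dx.
\]
Its Hamiltonian flow, introduced by Chen and Song \cite{CS}, is the \emph{Yang-Mills-Higgs-Schr\"odinger (YMHS) flow}
\begin{equation}\label{e:YMHS}
\begin{cases}
\p_tA=j(D_A^*F_A+\phi^*D_A\phi),\\
\p_t\phi=-J(\phi)\bigl(D_A^*D_A\phi+(\mu(\phi)-c)\n\mu(\phi)\bigr),\\
(A,\phi)|_{t=0}=(A_0,\phi_0).
\end{cases}
\end{equation}
It conserves the moment map of the gauge group,
\[
F_{A,\phi}:=*F_A+\mu(\phi)-c.
\]
For trivial $G$, the system is the Schr\"odinger flow of maps from $\Si$ to $M$. For $U(1)$ acting on $\mathbb S^2$ by rotations, it is a gauged Landau-Lifshitz system.

\subsection{Related works}

Local existence for the Schr\"odinger flow into K\"ahler manifolds is due to Ding and Wang \cite{DW98,DW01}, who combined a parabolic approximation with energy estimates for covariant derivatives. McGahagan \cite{Mc} used an approximation by wave maps, and Kenig, Lamm, Pollack, Staffilani and Toro \cite{KLPST} used a fourth-order parabolic one. Uniqueness was proved in \cite{DW98} for $C^3$ solutions by subtracting them in an ambient Euclidean space. At lower regularity, McGahagan \cite{Mc} and Song and Wang \cite{SW} estimated the distance between two solutions together with the difference of their gradients, compared by parallel transport. In the presence of a gauge field, Demoulini \cite{Dem} proved global existence on surfaces for the Abelian model with fiber $\mathbb C$.

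Local well-posedness of \eqref{e:YMHS} is the main result of \cite{CS}, and we know of no other proof. There, existence comes from a degenerate parabolic perturbation, which is solved by De Turck's trick. For uniqueness, both solutions are put into a second, parabolic gauge. Five coupled difference energies are then estimated, using bounds for twisted Jacobi fields and for two derivatives of the parallel transport.

\subsection{Main results}

Fix a smooth connection $A_{ref}$ and write $A=A_{ref}+a$. We denote by $H^s$ the $L^2$-Sobolev spaces defined by $A_{ref}$, where $\F$ is embedded in a vector bundle as in Section \ref{s:pre}. These are the spaces $H^{s,2}_{A_{ref}}$ and $W^{s,2}_{A_{ref}}$ of \cite{CS}. As in that paper, set
\[
E_k(A,\phi):=\sum_{i=0}^{k-1}\norm{\n_A^iD_A\phi}_{L^2}^2+\sum_{i=0}^k\norm{\n_A^iF_{A,\phi}}_{L^2}^2 .
\]
By a \emph{strong solution} we mean a distributional solution with $(a,\phi)\in L^\infty([0,T],H^2\times H^3)$. The equations make such a solution Lipschitz in time with values in $L^2\times H^1$, so its initial value is defined. By \emph{the geometry} we mean $\Si$, $M$, the action of $G$, $\mu$ and $c$.

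\begin{thm}\label{t:exist}
Let $k\ge3$ and $(a_0,\phi_0)\in H^{k+1}\times H^k$. There is a time $T_0>0$, determined by $E_3(A_0,\phi_0)$ and the geometry, such that \eqref{e:YMHS} has a strong solution on $[0,T_0]$ with
\[
a\in W^{1,\infty}([0,T_0],H^{k-1}),\qquad \phi\in L^\infty([0,T_0],H^k),
\]
and
\begin{equation}\label{e:Ek}
\sup_{0\le t\le T_0}E_k(A,\phi)\le C\bigl(T_0,E_k(A_0,\phi_0)\bigr).
\end{equation}
For smooth initial data, the solution is smooth on $\Si\times[0,T_0]$ and \eqref{e:Ek} holds for every $k$.
\end{thm}

\begin{thm}\label{t:unique}
Let $(A,\phi)$ and $(A',\phi')$ be strong solutions on $[0,T]$ with $F_{A,\phi}=F_{A',\phi'}$ at $t=0$. Set
\[
Q=\norm{A-A'}_{L^2}^2+\norm{\phi-\phi'}_{L^2}^2,\qquad
\lambda=1+\norm{D_A\phi}_{L^\infty}+\norm{D_{A'}\phi'}_{L^\infty}.
\]
Then, with $C$ depending only on the geometry,
\[
Q(t)\le Q(0)\exp\Bigl(C\int_0^t\lambda^2\,ds\Bigr).
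\]
In particular, a strong solution is determined by its initial data.
\end{thm}

\begin{rmk}
Theorem \ref{t:exist} is \cite[Theorem 1.1]{CS}. Theorem \ref{t:unique} contains \cite[Theorem 1.3]{CS}, where uniqueness is proved under the additional assumptions $\p_tA\in L^\infty H^1$ and $F_{A_0,\phi_0}\in W^{1,3}$.
\end{rmk}

Both proofs begin by replacing $F_{A,\phi}$ with its initial value. After this substitution, the equation for $A$ contains no spatial derivative of $A$.

To prove Theorem \ref{t:exist}, we apply the resolvent $(1+\ep\n^*\n)^{-1}$ to the tension field of $\phi$. This turns the flow into an ordinary differential equation. The resolvent commutes with $J$, so the skew-symmetry of the leading term survives, and a single commutator estimate bounds the energies of all orders. The use of covariant energies follows \cite{DW01,CS}. Resolvent regularization is a classical tool for semilinear Schr\"odinger equations \cite[Chapter 3]{Caz}, and solving a geometric evolution equation as an ordinary differential equation on a Sobolev manifold goes back to Ebin and Marsden \cite{EM}.

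To prove Theorem \ref{t:unique}, we differentiate $Q$ and integrate by parts. The corresponding step in \cite{SW,CS} bounds the leading term by the square of the difference of the gradients, which must then be estimated in turn. We observe that $\n J=0$ makes this term quadratic in $\phi-\phi'$ itself. Of the three terms that couple the connections to the gradients, two cancel each other and the third is controlled by the conservation law.

\medskip

The paper is organized as follows. Section \ref{s:pre} fixes notation and records a product estimate. Section \ref{s:flow} treats the conservation law. Theorems \ref{t:exist} and \ref{t:unique} are proved in Sections \ref{s:exist} and \ref{s:unique}, which are independent of each other. No result of \cite{CS} is assumed.

\section{Preliminaries}\label{s:pre}

\subsection{Moment map}

By the theorem of Moore and Schlafly \cite{MS}, a compact Riemannian manifold with an isometric action of a compact Lie group embeds isometrically and equivariantly in an orthogonal representation. So we assume $M\subset\R^K$, with each $\xi\in\g$ acting as a skew-symmetric matrix. For $p\in M$, let $\Pi_p$ be the orthogonal projection onto $T_pM$, and let $\Pi_p^\perp=1-\Pi_p$. We extend $J_p$ by zero on the normal space, so that it is a skew-symmetric matrix.

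The Lie algebra carries an invariant inner product. For $Y,Z\in\R^K$, define $Y^*Z\in\g$ by $\ip{Y^*Z}{\xi}=\ip{\xi Y}{Z}$. This is the meaning of $\phi^*$ in \eqref{e:YMHS}. Since $\xi$ is skew-symmetric and $\xi p\in T_pM$,
\begin{equation}\label{e:star}
Y^*Y=0,\qquad p^*Z=p^*\Pi_pZ.
\end{equation}
The moment map is equivariant, and the gradient of $\ip{\mu}{\xi}$ at $p$ is $J\xi p$. Hence
\begin{equation}\label{e:mu}
d\mu(\xi p)=[\xi,\mu(p)],\qquad d\mu(JY)=p^*Y\quad\text{for }Y\in T_pM.
\end{equation}

\subsection{Covariant derivatives on bundles}

We regard $\F$ as a subbundle of $\V=\cP\times_G\R^K$. A \emph{field} is a tensor on $\Si$ with values in $\V$ or $\ad\cP$, or a finite list of such tensors. Let $D=D_A$ be the covariant derivative on fields induced by $A$ and the Levi-Civita connection of $\Si$. Indices refer to an oriented orthonormal frame, and repeated indices are summed. On $1$-forms, $(j\gamma)_1=\gamma_2$ and $(j\gamma)_2=-\gamma_1$.

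Given a pair $(A,\phi)$, we write
\[
u=D\phi,\qquad \Pi=\Pi_\phi,\qquad J=J_\phi,
\]
and call a $\V$-valued field $Y$ \emph{tangent} if $\Pi Y=Y$. The $1$-form $u$ is tangent. For every smooth equivariant map $S$ from $M$ to a representation of $G$, we have the chain rule
\begin{equation}\label{e:chain}
D\bigl(S(\phi)\bigr)=dS(u).
\end{equation}
Define a second metric connection by $\n=D$ on $\ad\cP$ and
\begin{equation}\label{e:nabla}
\n=\Pi\circ D\circ\Pi+\Pi^\perp\circ D\circ\Pi^\perp=D+(2\Pi-1)\,d\Pi(u)\qquad\text{on }\V.
\end{equation}
On tangent fields this is the intrinsic derivative $\n_A$ that appears in $E_k$. It commutes with $\Pi$, and with $J$ because $M$ is K\"ahler. For a $1$-form $\chi$, we put $\dv\chi=\n_i\chi_i=-\n^*\chi$.

If the pair depends on time, we set $D_t=\p_t$, $u_t=\p_t\phi$ and $F_{ti}=\p_tA_i$, and define $\n_t$ by \eqref{e:nabla}. For $\alpha,\beta\in\{t,1,2\}$, a tangent section $Y$ and a section $\xi$ of $\ad\cP$, the Ricci identities are
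\begin{equation}\label{e:Ricci}
\begin{gathered}
\n_\alpha u_\beta-\n_\beta u_\alpha=F_{\alpha\beta}\phi,\qquad
[\n_\alpha,\n_\beta]\xi=[F_{\alpha\beta},\xi],\\
[\n_\alpha,\n_\beta]Y=R^M(u_\alpha,u_\beta)Y+\Pi F_{\alpha\beta}Y.
\end{gathered}
\end{equation}
On tensors, the spatial commutators also contain the curvature of $\Si$.

\subsection{Sobolev spaces}

For $n\ge2$, let $\X_n$ be the set of $(a,\phi)\in H^n\times H^{n+1}$ such that $\phi$ takes values in $\F$. It is a closed smooth submanifold of this Hilbert space, and its tangent vectors are the pairs whose second component is a tangent section; see \cite{Pal}. In the fixed spaces $H^n$ we use the standard Moser estimates \cite[Chapter 13]{Tay}:
\[
\norm{f_1f_2}_{H^n}\le C\bigl(\norm{f_1}_{L^\infty}\norm{f_2}_{H^n}+\norm{f_1}_{H^n}\norm{f_2}_{L^\infty}\bigr),\quad
\norm{\Phi(f)}_{H^n}\le C(\norm f_{L^\infty})(1+\norm f_{H^n}).
\]
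Here $\Phi$ is a smooth fiber-preserving map, and $f\mapsto\Phi(f)$ is smooth on $H^n$ for $n\ge2$. Throughout, $C(\cdot)$ denotes an increasing function.

For the uniform estimates we use the covariant inner products
\[
(Y,Z)_n=\sum_{m=0}^n\int_\Si\ip{\n^mY}{\n^mZ}\,dx,\qquad \cn Zn^2=(Z,Z)_n.
\]
Let $(A,\phi)$ be smooth, and let $Z$ be a list of smooth fields that includes $u$. We write $\cO_m(Z)$ for any finite sum of terms
\[
S(\phi)\bigl(\n^{i_1}Z,\dots,\n^{i_s}Z\bigr),\qquad s\ge0,\quad i_1+\dots+i_s\le m.
\]
The coefficient $S$ is multilinear, and is built from smooth equivariant maps on $M$ and smooth tensors on $\Si$ that depend only on the geometry. In particular, $S(\phi)$ is bounded. By \eqref{e:chain} and \eqref{e:nabla},
\begin{equation}\label{e:Leibniz}
\n\cO_m(Z)=\cO_{m+1}(Z),\qquad D\cO_m(Z)=\cO_{m+1}(Z).
\end{equation}

The following estimate is standard; see \cite[Section 12]{Ham} and \cite{DW01}. We recall its proof to show that the constants do not depend on the connection.

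\begin{lemma}\label{l:product}
With a function $C(\cdot)$ independent of $(A,\phi)$,
\[
\norm{\cO_m(Z)}_{L^2}\le C(\cn Z2)\bigl(1+\cn Zm\bigr).
\]
\end{lemma}

\begin{proof}
Kato's inequality $|d|Y||\le|\n Y|$ and the scalar embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ give $\norm Z_{L^\infty}\le C\cn Z2$. This handles the terms without derivatives.

Consider a term with $l=i_1+\dots+i_s\ge1$, and put $y_i=\norm{\n^iZ}_{L^{2l/i}}$ for $0\le i\le l$. For $0<i<l$ and $q=2l/i$, integration by parts and H\"older's inequality give
\[
y_i^q\le C\int_\Si|\n^{i-1}Z|\,|\n^iZ|^{q-2}\,|\n^{i+1}Z|\,dx\le Cy_{i-1}\,y_i^{q-2}\,y_{i+1}.
\]
Thus $y_i^2\le Cy_{i-1}y_{i+1}$, and hence $y_i\le Cy_0^{1-i/l}y_l^{i/l}$. By H\"older's inequality again, the $L^2$ norm of the term is at most $Cy_{i_1}\cdots y_{i_s}\le Cy_0^{s-1}y_l$.
\end{proof}

\section{The conservation law and an equivalent formulation}\label{s:flow}

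On a surface, $D_A^*F_A=jD(*F_A)$. Also $D_A^*D_A\phi=-\dv u$ and $(\mu(\phi)-c)\n\mu(\phi)=J(\mu(\phi)-c)\phi$. So the YMHS flow is the case $\xi=-*F_A$, $\chi=u$ of the system
\begin{equation}\label{e:general}
\p_tA=D\xi+j\phi^*\chi,\qquad \p_t\phi=J\dv\chi+(\mu(\phi)-c)\phi.
\end{equation}

\begin{lemma}\label{l:Noether}
Suppose that $(a,\phi)\in L^\infty([0,T],\X_2)$ satisfies \eqref{e:general}, where $\xi\in L^\infty H^1$ is a section of $\ad\cP$ and $\chi\in L^\infty H^2$ is a tangent $1$-form. Then
\[
\p_tF_{A,\phi}=[*F_A,\xi]-u_i^*\chi_i.
\]
\end{lemma}

\begin{proof}
We have $\p_ta\in L^\infty L^2$ and $\p_t\phi\in L^\infty H^1$, and multiplication by $H^2$ preserves $H^s$ for $|s|\le2$. So the following identities hold in $H^{-1}$. By \eqref{e:star},
\[
\p_t(*F_A)=D_1\p_tA_2-D_2\p_tA_1=[*F_A,\xi]-D_i(\phi^*\chi_i)=[*F_A,\xi]-u_i^*\chi_i-\phi^*\dv\chi.
\]
By \eqref{e:mu}, $\p_t\mu(\phi)=\phi^*\dv\chi+[\mu(\phi)-c,\mu(\phi)]=\phi^*\dv\chi$. Adding the two identities proves the lemma.
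\end{proof}

\begin{cor}\label{c:frozen}
Let $(a,\phi)\in L^\infty([0,T],\X_2)$ have initial value $(a_0,\phi_0)$, and put $\eta=F_{A_0,\phi_0}$. Then $(A,\phi)$ solves \eqref{e:YMHS} if and only if $F_{A,\phi}=\eta$ for all $t$ and
\begin{equation}\label{e:frozen}
\begin{cases}
\p_tA=d\mu(u)-D\eta+j\phi^*u,\\
\p_t\phi=J\dv u+(\mu(\phi)-c)\phi.
\end{cases}
\end{equation}
\end{cor}

\begin{proof}
For $\xi=-*F_A$ and $\chi=u$, Lemma \ref{l:Noether} and \eqref{e:star} give $\p_tF_{A,\phi}=0$. Whenever $F_{A,\phi}=\eta$, we have $-D(*F_A)=d\mu(u)-D\eta$, so the two systems agree.
\end{proof}

\section{Local existence of YMHS flow}\label{s:exist}

\subsection{Regularized YMHS flow}

For $\ep>0$ and a pair $(A,\phi)$, define
\[
v=(1+\ep\n^*\n)^{-1}\dv u,\qquad \chi=u+\ep\n v.
\]
Then $\dv\chi=v$. In terms of the operator $L=-\n\dv$ on $1$-forms, this gives
\begin{equation}\label{e:chi}
u=\chi+\ep L\chi.
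\end{equation}
Given smooth initial data, we set $\eta=F_{A(0),\phi(0)}$ and consider the system
\begin{equation}\label{e:reg}
\begin{cases}
\p_tA=d\mu(u)-D\eta+j\phi^*\chi,\\
\p_t\phi=J\dv\chi+(\mu(\phi)-c)\phi.
\end{cases}
\end{equation}

\begin{lemma}\label{l:ODE}
For smooth initial data, \eqref{e:reg} has a smooth solution on a maximal interval $[0,T_\ep)$, and $\chi$ is tangent. If the solution is bounded in $\X_2$, then $T_\ep=\infty$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\ep$, $\eta$, $A_{ref}$ and $n\ge2$. For $z=(a,\phi)\in\X_n$, put $|z|_n=1+\norm a_{H^n}+\norm\phi_{H^{n+1}}$. On $\V$, write $\n=\bar D+\Gamma$ with $\bar D=D_{A_{ref}}$. Both $u$ and $\Gamma$ are smooth pointwise functions of $(a,\phi,\bar D\phi)$, so as elements of $H^n$ they depend smoothly on $z$. The operator $B=\n^*\n-\bar D^*\bar D$ is given by
\[
Bv=-\bar D_i(\Gamma_iv)-\Gamma_i\bar D_iv-\Gamma_i\Gamma_iv,
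\]
and the Moser estimates yield
\begin{equation}\label{e:B}
\norm{\dv u}_{H^{n-1}}\le C(|z|_2)|z|_n,\qquad
\norm{Bv}_{H^{n-1}}\le C(|z|_2)\bigl(\norm v_{H^n}+|z|_n\norm v_{H^2}\bigr).
\end{equation}
Thus $1+\ep\n^*\n:H^{n+1}\to H^{n-1}$ is a compact perturbation of the isomorphism $1+\ep\bar D^*\bar D$. It is positive, hence injective, hence invertible. Its inverse depends smoothly on $z$ and commutes with $\Pi$. So $v=\dv\chi\in H^{n+1}$ and $\chi\in H^n$ are tangent and depend smoothly on $z$. The right-hand side of \eqref{e:reg} is therefore a smooth vector field on $\X_n$, and it has a unique maximal integral curve through the initial data.

By \eqref{e:B} and the elliptic estimate for $1+\ep\bar D^*\bar D$,
\[
\norm v_{H^{n+1}}\le C(|z|_2)\bigl(\norm v_{H^n}+|z|_n(1+\norm v_{H^2})\bigr).
\]
We also have $\norm v_{L^2}\le\norm{\dv u}_{L^2}$ and $\norm v_{H^n}\le\delta\norm v_{H^{n+1}}+C_\delta\norm v_{L^2}$ for any $\delta>0$. Using these first for $n=2$ and then for general $n$, we get $\norm v_{H^{n+1}}\le C(|z|_2)|z|_n$. Hence
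\[
\norm{\p_tz}_{H^n\times H^{n+1}}\le C(|z|_2)|z|_n.
\]
Suppose that the curve in $\X_n$ exists on a finite interval $[0,T)$ on which $|z|_2$ is bounded. Gronwall's inequality then bounds $|z|_n$ and $\p_tz$. So $z(t)$ converges in $\X_n$ as $t\to T$, and the curve extends past $T$. This proves the last assertion, and shows that the maximal interval is the same for all $n$. In particular, the solution is smooth.
\end{proof}

\subsection{Uniform estimates}

For a smooth solution of \eqref{e:reg}, set
\[
\Theta=F_{A,\phi}-\eta,\qquad b=A-A(0),\qquad W=(u,\eta,\n\eta,\Theta,b),\qquad N_n=1+\cn Wn^2.
\]
Since $\Theta$ and $b$ vanish initially,
\begin{equation}\label{e:N0}
N_n(0)\le1+2E_{n+1}(A(0),\phi(0)).
\end{equation}
The system \eqref{e:reg} has the form \eqref{e:general} with $\xi=\mu(\phi)-\eta$, and $*F_A=\Theta-\xi+c$. So $F_A=\cO_0(W)$, and Lemma \ref{l:Noether} together with \eqref{e:star} gives
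\begin{equation}\label{e:Theta}
\p_t\Theta=[\Theta,\mu(\phi)-\eta]-u_i^*(\chi_i-u_i).
\end{equation}

\begin{lemma}\label{l:energy}
For each $n\ge2$ there is an increasing function $K_n(r)\ge r$, depending only on $n$ and the geometry, with the following property. At every time at which $\ep K_n(N_n)\le1$, we have
\[
\cn\chi n\le2\cn un\qquad\text{and}\qquad \frac{d}{dt}N_n\le K_n(N_2)\,N_n.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the commutator.} Let $Y$ be any smooth tangent $1$-form. We regard $\n^mY$ as a tensor-valued $1$-form in the original index of $Y$, so that $(L\n^mY)_i=-\n_i\n_l\n^mY_l$. Put
\[
R_mY=\n^mLY-L\n^mY.
\]
The two terms differ only in the order of their $m+2$ derivatives. By \eqref{e:Ricci}, the spatial curvature of $\n$ is $\cO_0(W)$. Each interchange of adjacent derivatives therefore produces a term $\n^p\bigl(\cO_0(W)\n^{m-p}Y\bigr)$ with $0\le p\le m$. Hence
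\begin{equation}\label{e:R}
R_mY=\cO_m(W,Y).
\end{equation}
For any tensor-valued tangent $1$-form $U$, integration by parts gives $\int\ip{LU}U=\int|\dv U|^2\ge0$ and $\int\ip{JLU}U=\int\ip{J\dv U}{\dv U}=0$. Taking $U=\n^m\chi$ and writing $\rho=\sum_{m\le n}\norm{R_m\chi}_{L^2}$, we obtain
\begin{equation}\label{e:L}
(L\chi,\chi)_n\ge-\rho\cn\chi n,\qquad |(JL\chi,\chi)_n|\le\rho\cn\chi n.
\end{equation}

\emph{Step 2: the bound for $\chi$.} Apply Lemma \ref{l:product} to \eqref{e:R} with $\cn Yn=1$. Since $R_m$ is linear, this gives $\rho\le C(N_n)\cn\chi n$. By \eqref{e:chi} and \eqref{e:L},
\[
\cn un\cn\chi n\ge(u,\chi)_n\ge\bigl(1-\ep C(N_n)\bigr)\cn\chi n^2.
\]
If $K_n$ is chosen large enough, we conclude that $\cn\chi n\le2\cn un$, and in the same way that $\cn\chi2\le2\cn u2$. From now on we write $\cO_m=\cO_m(W,\chi)$. Lemma \ref{l:product} gives
\begin{equation}\label{e:tame}
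\norm{\cO_n}_{L^2}\le C(N_2)N_n^{1/2},\qquad\text{and in particular}\qquad \rho\le C(N_2)N_n^{1/2}.
\end{equation}

\emph{Step 3: the energy inequality.} By \eqref{e:reg}, $\p_tA=\cO_0$ and $\p_t\phi=\cO_1$. By \eqref{e:Ricci} and \eqref{e:chain},
\[
\n_tu=\n\p_t\phi+(\p_tA)\phi=-JL\chi+\cO_0.
\]
The other components of $W$ satisfy $\p_t\eta=0$, $\p_t\n\eta=[\p_tA,\eta]$, \eqref{e:Theta} and $\p_tb=\p_tA$, so their time derivatives are $\cO_0$. By \eqref{e:Ricci} again, $[\n_t,\n_i]$ acts on $W$ and its derivatives as multiplication by $\cO_1$. Hence
\[
\n_t\n^mW=\n^m\n_tW+\sum_{p=0}^{m-1}\n^p\bigl(\cO_1\n^{m-1-p}W\bigr)=(-J\n^mL\chi,0,0,0,0)+\cO_m.
\]
Pair this with $\n^mW$, sum over $m\le n$, and use \eqref{e:tame}. The result is
\[
\frac12\frac d{dt}N_n\le-(JL\chi,u)_n+C(N_2)N_n.
\]
Finally, $(JL\chi,L\chi)_n=0$, so \eqref{e:chi} gives $(JL\chi,u)_n=(JL\chi,\chi)_n$. By \eqref{e:L} and \eqref{e:tame}, this is at most $C(N_2)N_n$ in absolute value.
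\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}

\begin{proof}
Let $n=k-1$. Choose smooth pairs $(a_0^\ep,\phi_0^\ep)$ converging to $(a_0,\phi_0)$ in $H^{k+1}\times H^k$ as $\ep\to0$. For the section, this is done by smoothing in $\V$ and projecting to the nearest point of the fiber of $\F$. Then $\eta^\ep=F_{A_0^\ep,\phi_0^\ep}$ converges to $F_{A_0,\phi_0}$ in $H^k$, and the initial energies $E_3$ and $E_k$ converge. Let $(A^\ep,\phi^\ep)$ solve \eqref{e:reg} with these data. We omit the superscript until we pass to the limit.

\emph{Step 1: covariant bounds.} Put
\[
r_m=2+2E_{m+1}(A_0,\phi_0),\qquad T_0=\frac1{K_2(3r_2)},\qquad \bar r_n=r_n\exp\bigl(T_0K_n(3r_2)\bigr).
\]
For small $\ep$, we have $N_2(0)\le r_2$ and $N_n(0)\le r_n$ by \eqref{e:N0}, and also $\ep K_2(3r_2)\le1$ and $\ep K_n(2\bar r_n)\le1$. As long as $t\le T_0$, $N_2\le3r_2$ and $N_n\le2\bar r_n$, Lemma \ref{l:energy} applies at the orders $2$ and $n$. It gives the strictly better bounds
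\begin{equation}\label{e:N}
N_2\le e\,r_2,\qquad N_n\le\bar r_n.
\end{equation}
By continuity, \eqref{e:N} and \eqref{e:tame} hold on all of $[0,T_0]\cap[0,T_\ep)$.

\emph{Step 2: bounds in the fixed norms.} Since $b$ is a component of $W$, \eqref{e:Leibniz} shows that $D_{A(0)}=D-b$ also maps $\cO_m$ to $\cO_{m+1}$. The fields $b$, $\p_tA$ and $D_{A(0)}\phi=u-b\phi$ are $\cO_0$, and $\p_t\phi$ is $\cO_1$. Moreover, $a_0^\ep$ is bounded in $H^{n+2}\subset C^n$, so $A(0)$ and $A_{ref}$ define uniformly equivalent Sobolev norms up to order $n+1$. It follows from \eqref{e:tame} and \eqref{e:N} that
\begin{equation}\label{e:fixed}
\norm a_{H^n}+\norm{\p_ta}_{H^n}+\norm\phi_{H^{n+1}}+\norm{\p_t\phi}_{H^{n-1}}\le C
\end{equation}
on the same interval, with $C$ independent of $\ep$. Lemma \ref{l:ODE} now shows that $T_\ep>T_0$.

\emph{Step 3: the limit.} Both $u$ and $\chi$ are bounded in $H^2_A$, so \eqref{e:chi} gives
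\[
\norm{\chi-u}_{L^2}\le C\ep,\qquad
\norm{\dv(\chi-u)}_{L^2}^2=\int_\Si\ip{L(\chi-u)}{\chi-u}\,dx\le C\ep.
\]
Thus $(A^\ep,\phi^\ep)$ satisfies \eqref{e:frozen}, with $\eta=\eta^\ep$, up to an error that tends to zero in $L^\infty L^2$. The bracket in \eqref{e:Theta} is orthogonal to $\Theta$, and $\Theta(0)=0$, so we also get $\norm\Theta_{L^2}\le C\ep$.

By \eqref{e:fixed} and the theorems of Rellich and Arzel\`a-Ascoli, a sequence of the $(a^\ep,\phi^\ep)$ with $\ep\to0$ converges in $C^0([0,T_0],H^{n-1/2}\times H^{n+1/2})$. The limit $(a,\phi)$ has initial value $(a_0,\phi_0)$ and inherits \eqref{e:fixed}, which is the asserted regularity. The quantity $F_{A,\phi}$ and the right-hand sides of \eqref{e:frozen} are continuous $L^2$-valued functions of $(a,\phi,\eta)\in H^{3/2}\times H^{5/2}\times H^1$. Hence the limit satisfies $F_{A,\phi}=\eta$ and \eqref{e:frozen} with $\eta=F_{A_0,\phi_0}$. By Corollary \ref{c:frozen}, it solves \eqref{e:YMHS}.

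At each time, $u^\ep$, $\eta^\ep$, $\n\eta^\ep$ and the coefficients of $\n$ converge in $H^{n-1/2}$. Multiplication $H^{n-1/2}\times H^s\to H^s$ is continuous for $0\le s\le n-\frac12$. So the covariant derivatives of these three fields up to order $n$ converge in $H^{-1/2}$, and by \eqref{e:N} they converge weakly in $L^2$. Lower semicontinuity gives $E_k(A,\phi)\le\bar r_n$. Since $r_2\le r_n$, this proves \eqref{e:Ek}.

If the data are smooth, we take $(a_0^\ep,\phi_0^\ep)=(a_0,\phi_0)$. Then neither $T_0$ nor the approximate solutions depend on $n$, and for each $n$ the bounds above hold once $\ep$ is small. So the limit satisfies \eqref{e:fixed} for all $n$, and the equation shows that it is smooth in time as well. The bound \eqref{e:Ek} holds for all $k\ge3$, while for $k<3$ we have $E_k\le E_3\le3r_2\le1/T_0$.
\end{proof}

\section{Uniqueness of YMHS flow}\label{s:unique}

\subsection{A pointwise estimate}

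\begin{lemma}\label{l:point}
There is a constant $C$ such that for all $p,q\in M$, $Y\in T_pM$ and $Z\in T_qM$,
\begin{align}
|\Pi_p^\perp(p-q)|&\le C|p-q|^2,\label{e:normal}\\
|\ip{J_pY-J_qZ}{Y-Z}|&\le C|p-q|^2\,|Y|\,|Z|.\label{e:Kahler}
\end{align}
\end{lemma}

\begin{proof}
By skew-symmetry,
\[
\ip{J_pY-J_qZ}{Y-Z}=\ip{\Pi_q(J_q-J_p)\Pi_pY}{Z}.
\]
The smooth maps $\Pi_p^\perp(p-q)$ and $\Pi_q(J_q-J_p)\Pi_p$ on $M\times M$ vanish at $q=p$. Their derivatives in $q$ at $q=p$, in a direction $X\in T_pM$, are
\[
-\Pi_p^\perp X=0\qquad\text{and}\qquad \Pi_p\,dJ(X)\,\Pi_p=(\n^M_XJ)\Pi_p=0.
\]
Both estimates now follow from Taylor's theorem, because the intrinsic and Euclidean distances on the compact manifold $M$ are comparable.
\end{proof}

\subsection{Proof of Theorem \ref{t:unique}}

\begin{proof}
By Corollary \ref{c:frozen}, both solutions satisfy \eqref{e:frozen} with the same $\eta$, and
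\begin{equation}\label{e:curv}
*F_A-*F_{A'}=\mu(\phi')-\mu(\phi).
\end{equation}
We mark with a prime the objects that belong to $(A',\phi')$. In this proof we put $b=A-A'$ and $w=\phi-\phi'$, so that
\begin{equation}\label{e:Dw}
Dw=u-u'-b\phi',\qquad D'w=u-u'-b\phi.
\end{equation}
Let $(\cdot,\cdot)$ be the $L^2$ inner product, and write $x\approx y$ if $|x-y|\le C\lambda^2Q$. The function $Q$ is Lipschitz, so by Gronwall's inequality it suffices to show that $\frac{d}{dt}Q\approx0$ for almost every $t$. The integrations by parts below are justified because $w\in H^3$ and $b,u,u'\in H^2$.

\emph{Step 1: the sections.} If $\mathrm{II}$ is the second fundamental form of $M$, then
\[
\p_t\phi=D_i(Ju_i)-\mathrm{II}(u_i,Ju_i)+(\mu(\phi)-c)\phi,
\]
and likewise for $\phi'$. Subtract the two equations and pair with $w$. The terms containing $\mathrm{II}$ are normal at $\phi$ or at $\phi'$, so their contribution is $\approx0$ by \eqref{e:normal}. The same holds for the difference of the last terms, since $p\mapsto(\mu(p)-c)p$ is Lipschitz on $M$. Integrating by parts and using \eqref{e:Dw}, we find
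\begin{align*}
(\p_tw,w)&\approx-(Ju,Dw)+(J'u',D'w)\\
&=-(Ju-J'u',u-u')+(Ju,b\phi')-(J'u',b\phi).
\end{align*}
The first term is $\approx0$ by \eqref{e:Kahler}. By \eqref{e:mu},
\[
(Ju,b\phi')\approx(Ju,b\phi)=(\phi^*Ju,b)=-(d\mu(u),b),
\]
and in the same way $(J'u',b\phi)\approx-(d\mu(u'),b)$. Therefore
\begin{equation}\label{e:w}
(\p_tw,w)\approx-\bigl(d\mu(u)-d\mu(u'),b\bigr).
\end{equation}

\emph{Step 2: the connections.} By \eqref{e:frozen},
\[
\p_tb=d\mu(u)-d\mu(u')-[b,\eta]+j\phi^*(u-u')+jw^*u'.
\]
Here $([b,\eta],b)=0$ and $(jw^*u',b)\approx0$. By \eqref{e:Dw} and the skew-symmetry of $j$,
\[
\bigl(j\phi^*(u-u'),b\bigr)=\bigl(j(D'w+b\phi),b\phi\bigr)=(jD'w,b\phi).
\]
When we add \eqref{e:w}, the terms containing $d\mu$ cancel. One more integration by parts gives
\begin{equation}\label{e:Q}
\frac12\frac{d}{dt}Q\approx(jD'w,b\phi)=\bigl(w,\,D_1'(b_2\phi)-D_2'(b_1\phi)\bigr).
\end{equation}

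\emph{Step 3: the remaining term.} Since $b\phi=u-D'\phi$ and $D'=D-b$,
\[
D_1'(b_2\phi)-D_2'(b_1\phi)=(*F_A-*F_{A'})\phi-b_1u_2+b_2u_1.
\]
By \eqref{e:curv}, this is pointwise at most $C(|w|+|u||b|)$. So the right-hand side of \eqref{e:Q} is $\approx0$, and the proof is complete.
\end{proof}

\end{document}
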